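\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dK}{d_{\mathcal{K}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the Berry--Esseen bound for Voronoi estimation of irregular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

Lachi\`eze-Rey and Vega showed that if a set has a permeable boundary of Minkowski dimension $s$, then the volume of its Voronoi approximation from $n$ iid points has variance of order $n^{-2+s/d}$ and is asymptotically normal at rate $n^{-s/2d}$, up to a logarithmic factor. We give a short self-contained proof, without the logarithm. The only geometric estimate it needs is the probability that a ball is empty. It applies to every Borel set of positive volume that stays away from the edge of the sampling cube, and the hypotheses on the boundary serve only to evaluate the resulting bound. We also shorten the proof that suitable self-similar boundaries have positive inner and outer density, and hence meet these hypotheses.

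\paragraph{Notations}
We write $d(\cdot,\cdot)$ for Euclidean distance, $B(x,r)$ for an open ball, $\cl(A)$ for the closure of $A$, and $A_r=A+B(0,r)$. Lebesgue measure is $\Vol$, $\kappa_d=\Vol(B(0,1))$ and $Q=[0,1]^d$. The proportions of $B(x,r)$ occupied by $K$ and by $K^c$ are $f_r(x)$ and $g_r(x)$, and $\partial K_r$ means $(\partial K)_r$. The Kolmogorov distance is $\dK(U,V)=\sup_t|\P(U\le t)-\P(V\le t)|$, and $N$ is a standard Gaussian variable. Positive constants $c,C$ depend on $K$ and $d$ only and may vary between occurrences. We write $a\asymp b$ for $cb\le a\le Cb$.

\section*{Background}

Let $\chi_n$ consist of $n$ independent uniform points of $Q$. The Voronoi approximation $K_{\chi_n}$ of $K\subset Q$ is the set of points of $Q$ whose nearest sample point is in $K$. Penrose \cite{Pen} proved its consistency. For Poisson input, variance bounds are due to Heveling and Reitzner \cite{HR} for convex sets and to Reitzner, Spodarev and Zaporozhets \cite{RSZ} for sets of finite perimeter. Schulte \cite{Sch} proved a central limit theorem in the convex case.

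Lachi\`eze-Rey and Vega \cite{LV} treat sets such as the Von Koch flake. They deduce their Berry--Esseen bound from a bias estimate and from Theorem 6.1 of Lachi\`eze-Rey and Peccati \cite{LP}, which carries most of the difficulty. That theorem rests on a Kolmogorov version of Chatterjee's inequality \cite{Cha}, a bound on second order differences over recombinations of three samples, and estimates on Voronoi cells. Rates without logarithms were later obtained from the general theory of stabilizing functionals of Lachi\`eze-Rey, Schulte and Yukich \cite{LSY}. Shao and Zhang \cite{SZ25} simplified the abstract inequality and also applied it to set approximation; we have not been able to consult the text of that paper.

\section*{Approach and main results}

Put $\sigma_n^2=\Var(\Vol(K_{\chi_n}))$. Our aim is the main result of \cite{LV}, its Theorem~3, which is Theorem~\ref{th:main} below. The proof is organised around the measure of close pairs of points separated by $K$,
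\[
J(r)=\int_{K\times K^c}\one_{\{d(x,z)<r\}}\,dx\,dz .
\]
We show, with no hypothesis on $\partial K$, that
\begin{equation}\label{eq:general}
\sigma_n^2\asymp J(n^{-1/d}),\qquad
\dK\left(\frac{\Vol(K_{\chi_n})-\Vol(K)}{\sigma_n},N\right)\le\frac{C}{n\sigma_n}.
\end{equation}
The hypotheses of \cite{LV} give $J(r)\asymp r^{2d-s}$ in one line, and the theorem follows.

Two observations make the proof short. For the lower bound on the variance, we compare two positions of a single sample point, one in $K$ and one nearby in $K^c$. If the surroundings are empty, the move takes a whole ball out of the approximation. For the upper bounds, we attach to each location $y$ one ball that contains its nearest neighbour in all the resampled configurations at once. The variance and the error terms of Stein's method are then bounded by integrals over chains of locations, and each link of a chain costs a factor $C/n$. We need no estimate on the shape of a Voronoi cell or on its neighbours, no truncation and no stabilization theorem.

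The other ingredients are borrowed. Lemma~\ref{lem:stein} is a known type of inequality: it combines the interpolation of \cite{Cha}, taken in a fixed order as in \cite{CR}, the second sum introduced in \cite{LP}, and the monotonicity argument of Shao and Zhang \cite{SZ19,SZ25}. Bounding the variance from below by its first order projection, with the help of monotonicity in the added point, follows \cite{Sch,LP}. Integrating products of void probabilities over locations, and relating the result to the covariogram of $K$, is the method used for Poisson moments in \cite{RSZ}. Our contribution lies in the two observations above and in \eqref{eq:general}, which we have not found in this generality in the literature. The proof of \eqref{eq:general} quotes only the Efron--Stein inequality and the elementary properties of Stein's equation.

\section*{Plan}

Section~\ref{sec:ss} proves the density theorem for self-similar boundaries \cite[Theorem~1]{LV}, which supplies the examples. Section~\ref{sec:vor} proves \eqref{eq:general} and the main theorem, independently of Section~\ref{sec:ss}, and ends with the Cantor example of \cite{LV}. The separate results of \cite{LV} on the Hausdorff distance are not considered here.

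\section{Self-similar sets}\label{sec:ss}

Let $\phi_i$ be finitely many contracting similarities, with ratios $\lambda_i$ ranging from $\lambda_{\min}$ to $\lambda_{\max}$. There is a unique non-empty compact set $E$ with $E=\bigcup_i\phi_i(E)$, and it lies in every non-empty closed set that the $\phi_i$ map into itself \cite{Hut}. Its similarity dimension $s$ is given by $\sum_i\lambda_i^s=1$. The \emph{strong open set condition} asks for a bounded open set $U$ meeting $E$ such that the $\phi_i(U)$ are disjoint subsets of $U$. In that case $E\subset\cl(U)$.

\subsection{Minkowski contents}

The next fact is classical. We use an inequality form of the renewal argument of \cite{Lal,Gat}.

\begin{proposition}\label{prop:mink}
Under the strong open set condition, $\Vol(E_r)\asymp r^{d-s}$ for $0<r\le1$.
\end{proposition}

\begin{proof}
Let $p(r)=r^{s-d}\Vol(U\cap E_r)$ and $q(r)=r^{s-d}\Vol(E_r)$. The sets $\phi_i(U\cap E_{r/\lambda_i})$ are disjoint subsets of $U\cap E_r$, and the sets $\phi_i(E_{r/\lambda_i})$ cover $E_r$. Hence
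\[
\sum_i\lambda_i^s\,p(r/\lambda_i)\le p(r)\le q(r)\le\sum_i\lambda_i^s\,q(r/\lambda_i).
\]
On $[1,1/\lambda_{\min}]$ we have $c\le p\le q\le C$, because $U$ meets $E$. Since $\sum_i\lambda_i^s=1$, induction on $k$ extends the same bounds to $[\lambda_{\max}^k,1/\lambda_{\min}]$.
\end{proof}

\subsection{Boundary regularity}

As in \cite{LV}, a compact set $K$ has \emph{no improper points} if every open set meeting $K$ meets it in positive volume.

\begin{assumption}\label{ass:ss}
The self-similar set $E\subset\partial K$ satisfies the strong open set condition with a set $U$ for which $U\cap\partial K\subset E$, and the number of connected components of $U\setminus\partial K$ is finite.
\end{assumption}

\begin{theorem}\label{th:density}
Let $K$ be compact, without improper points, and such that $\Vol(\partial K)=0$. If $E$ satisfies Assumption~\ref{ass:ss}, there are $\delta,\varepsilon>0$ such that for $x\in E$ and $0<r<\delta$, each of $B(x,r)\cap K$ and $B(x,r)\cap K^c$ contains a ball of radius $\varepsilon r$.
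\end{theorem}

We follow the rescaling idea of \cite{LV}, with an invariant set in place of their covering lemma.

\begin{proof}
The set $O=U\setminus E=U\setminus\partial K$ is mapped into itself by each $\phi_i$. Indeed $\phi_i(O)$ misses $\phi_i(E)$ by injectivity, and it misses $\phi_j(E)\subset\cl(\phi_j(U))$ for $j\ne i$. For any composite $\Phi$ of the $\phi_i$ we also have $\Phi(E)\subset\partial K$, and so $\Phi(U)\setminus\partial K=\Phi(O)$.

Let $\delta$ be the diameter of $U$, and choose $\tau>0$ so that each component of $O$ contains a ball of radius $\tau$. Iterating $E=\bigcup_i\phi_i(E)$, we find a composite $\Phi$ with $x\in\Phi(E)$ and ratio in $[\lambda_{\min}r/\delta,r/\delta)$. The open set $\Phi(U)$ lies in $B(x,r)$ and meets $\partial K$. It therefore meets $K^c$ and, by the hypotheses on $K$, also $K\setminus\partial K$. As the components of $\Phi(O)$ avoid $\partial K$, one of them lies in $K^c$ and another in $K$. Take $\varepsilon=\lambda_{\min}\tau/\delta$.
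\end{proof}

\section{Voronoi approximation}\label{sec:vor}

From now on $K$ is a Borel set of positive volume with $\rho=\frac12d(K,Q^c)>0$. For a finite non-empty set $\eta\subset Q$, let $\xi(y,\eta)$ be $1$ if some point of $\eta$ nearest to $y$ lies in $K$, and $0$ otherwise. The volume of the approximation is
\begin{equation}\label{eq:phi}
\varphi(\eta)=\Vol(K_\eta)=\int_Q\xi(y,\eta)\,dy .
\end{equation}
For $y\in Q$ and $t\le\sqrt d$, shrinking $Q$ towards $y$ shows that $\Vol(B(y,t)\cap Q)\ge(t/\sqrt d)^d$. Since distances in $Q$ are at most $\sqrt d$,
\begin{equation}\label{eq:void}
\P(d(y,\chi_n)\ge t)\le e^{-cnt^d}\qquad(y\in Q,\ t\ge0).
\end{equation}
We also need a form of the well-known subadditivity of the covariogram increments,
\begin{equation}\label{eq:doubling}
J(2t)\le2^{d+1}J(t).
\end{equation}
To see it, let $w$ be the midpoint of a pair $(x,z)$ counted by $J(2t)$. One of $(x,w)$ and $(w,z)$ is counted by $J(t)$, and each of these two changes of variables has Jacobian $2^{-d}$.

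The bias is computed essentially as in \cite[Theorem~2]{LV}.

\begin{proposition}\label{prop:bias}
We have $|\E\varphi(\chi_n)-\Vol(K)|\le e^{-cn}$.
\end{proposition}

\begin{proof}
By \eqref{eq:void}, the points $y$ with $d(y,\chi_n)\ge\rho$ contribute between $0$ and $e^{-cn}$ to the mean of \eqref{eq:phi}. If $x\in K$ and $d(x,y)<\rho$, then $B(y,d(x,y))\subset Q$. So the other points contribute exactly
\[
n\int_K\int_{B(x,\rho)}\bigl(1-\kappa_d\,d(x,y)^d\bigr)^{n-1}dy\,dx
=\Vol(K)\bigl(1-(1-\kappa_d\rho^d)^n\bigr).\qedhere
\]
\end{proof}

\subsection{Asymptotic normality}

\begin{assumption}[Boundary permeability]\label{ass:perm}
\[
\liminf_{r\to0}\frac1{\Vol(\partial K_r)}\left(\int_{\partial K_r\cap K^c}f_r^2+\int_{\partial K_r\cap K}g_r^2\right)>0 .
\]
\end{assumption}

\begin{theorem}\label{th:main}
Let $K\subset(0,1)^d$ be a compact set of positive volume satisfying Assumption~\ref{ass:perm}. Suppose that $\Vol(\partial K_r)\asymp r^{d-s}$ for some $s<d$ and all small $r$. Then, for all $n\ge1$,
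\[
\sigma_n^2\asymp n^{-2+s/d},\qquad
\dK\left(\frac{\Vol(K_{\chi_n})-\Vol(K)}{\sigma_n},N\right)\le Cn^{-s/2d}.
\]
\end{theorem}

This contains \cite[Theorem~3]{LV}, where the last bound has the additional factor $\log(n)^{4-s/d+\varepsilon}$ and is to be read for $n\ge2$. It is a special case of the following statement, proved in Sections~\ref{sec:lower}--\ref{sec:chains}.

\begin{theorem}\label{th:general}
The estimates \eqref{eq:general} hold for all $n\ge1$ whenever $K$ is a Borel set with $\Vol(K)>0$ and $d(K,Q^c)>0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Fubini's theorem, $J(r)/(\kappa_dr^d)=\int_Kg_r=\int_{K^c}f_r$. Both integrands lie in $[0,1]$ and vanish outside $\partial K_r$, so
\[
\frac12\left(\int_{K^c}f_r^2+\int_Kg_r^2\right)\le\frac{J(r)}{\kappa_dr^d}\le\Vol(\partial K_r).
\]
Thus $J(r)\asymp r^{2d-s}$ for small $r$, and hence for $r\le1$ since $J$ is nondecreasing. Insert this in \eqref{eq:general}.
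\end{proof}

We also recover \cite[Corollary~1]{LV}, with its standing hypotheses written out. It covers the Von Koch flake, with $s=\ln4/\ln3$.

\begin{corollary}
Let $K\subset(0,1)^d$ be non-empty and compact, without improper points. Suppose that $\partial K$ is a finite union of self-similar sets satisfying Assumption~\ref{ass:ss}, and let $s$ be the largest of their dimensions. Then the conclusions of Theorem~\ref{th:main} hold.
\end{corollary}

\begin{proof}
If a piece $E$ had dimension at least $d$, the sets $\phi_i(U)$ would fill $U$ up to a null set. Then $\cl(U)=\bigcup_i\phi_i(\cl(U))$, so $E=\cl(U)$, although $\partial K$ has empty interior. Hence $s<d$. Proposition~\ref{prop:mink} gives $\Vol(\partial K_r)\asymp r^{d-s}$, and in particular $\Vol(\partial K)=0$. For small $r$, Theorem~\ref{th:density} at radius $r/2$ gives $f_r,g_r\ge c$ on $\partial K_{r/2}$. This implies Assumption~\ref{ass:perm}.
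\end{proof}

\subsection{A lower bound for the variance}\label{sec:lower}

In the proof of Theorem~\ref{th:general} we set $r=n^{-1/d}$, and we may take $n$ large. Indeed $J(r)>0$ by \eqref{eq:doubling}, and $\sigma_n>0$ because $\varphi(\chi_n)$ takes each of the values $0$ and $1$ with positive probability. So finitely many $n$ can be absorbed in the constants.

\begin{proposition}\label{prop:lower}
We have $\sigma_n^2\ge cJ(r)$.
\end{proposition}

\begin{proof}
Write $\chi_n=\{X_1,\dots,X_n\}$ and $H(x)=\E\varphi(\chi_{n-1}\cup\{x\})-\E\varphi(\chi_n)$. The variables $H(X_i)$ are the projections of $\varphi(\chi_n)-\E\varphi(\chi_n)$ on the mutually orthogonal spaces of centred functions of $X_i$. Hence $\sigma_n^2\ge n\int_QH^2$.

Let $x\in K$ and $z\in K^c$ satisfy $d(x,z)<r$. For large $n$ we have $B(x,r)\subset Q$. For every $y$,
\[
\xi(y,\chi_{n-1}\cup\{x\})\ge\xi(y,\chi_{n-1})\ge\xi(y,\chi_{n-1}\cup\{z\}).
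\]
If $\chi_{n-1}$ misses $B(x,3r)$, the left side is $1$ and the right side is $0$ for all $y\in B(x,r)$. Therefore
\[
H(x)-H(z)\ge\kappa_dr^d(1-3^d\kappa_d/n)^{n-1}\ge c/n ,
\]
and $H(x)^2+H(z)^2\ge c/n^2$. Integrating over all such pairs gives
\[
cJ(r)/n^2\le\kappa_dr^d\int_QH^2\le\kappa_d\sigma_n^2/n^2.\qedhere
\]
\end{proof}

\subsection{Stein's method}

Let $X'$ be an independent copy of $X=(X_1,\dots,X_n)$, and identify a vector with the set of its coordinates. Define
\begin{align*}
A_i&=\varphi(X)-\varphi(X_1,\dots,X_{i-1},X_i',X_{i+1},\dots,X_n),\\
B_i&=\varphi(X_1',\dots,X_{i-1}',X_i,\dots,X_n)-\varphi(X_1',\dots,X_i',X_{i+1},\dots,X_n),
\end{align*}
and put $T=\frac12\sum_iA_iB_i$ and $S=\frac12\sum_iA_i|B_i|$.

\begin{lemma}\label{lem:stein}
We have $\E T=\sigma_n^2$, and $W=(\varphi(X)-\E\varphi(X))/\sigma_n$ satisfies
\[
\dK(W,N)\le\sigma_n^{-2}\left(\sqrt{\Var(T)}+4\sqrt{\Var(S)}\right).
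\]
\end{lemma}

\begin{proof}
Normalise $\varphi$ so that $W=\varphi(X)$. Exchanging $X_i$ and $X_i'$ preserves the joint law, turns $W$ into $W-A_i$, and changes the signs of $A_i$ and $B_i$. In particular $\E S=0$. Since $\sum_iB_i=W-\varphi(X')$, and $\varphi(X')$ is centred and independent of $W$, every continuous function $u$ satisfies
\begin{equation}\label{eq:cov}
\E[Wu(W)]=\sum_i\E[B_iu(W)]=\frac12\sum_i\E\bigl[B_i\bigl(u(W)-u(W-A_i)\bigr)\bigr].
\end{equation}
The choice $u(w)=w$ gives $\E T=1$.

Fix $t\in\mathbb R$ and let $u$ be the bounded, absolutely continuous solution of
\[
u'(w)=wu(w)+\one_{\{w\le t\}}-\P(N\le t),
\]
this equation also defining $u'(t)$. By \cite[Lemma~2.3]{CGS}, $|u'|\le1$, and $w\mapsto wu(w)$ is increasing with values in $[-1,1]$. So $h(w)=wu(w)+\one_{\{w>t\}}$ is increasing, $|h|\le2$, and the increments of $h$ dominate those of $u'$ in absolute value. Thus, for all real $w$ and $a$,
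\[
|u(w)-u(w-a)-au'(w)|\le a\bigl(h(w)-h(w-a)\bigr).
\]
Inserting this in \eqref{eq:cov} and using the exchange again,
\[
\bigl|\E[Wu(W)-Tu'(W)]\bigr|\le\frac12\sum_i\E\bigl[|B_i|A_i\bigl(h(W)-h(W-A_i)\bigr)\bigr]=2\E[Sh(W)].
\]
Hence $|\P(W\le t)-\P(N\le t)|=|\E[u'(W)-Wu(W)]|\le\E|T-1|+4\E|S|$, and the Cauchy--Schwarz inequality concludes.
\end{proof}

\subsection{Chains of locations}\label{sec:chains}

Write $Z_i=(X_i,X_i')$, and call the $2n$ points $X_i,X_i'$ the \emph{sites}. Split $\{1,\dots,n\}$ into three intervals of at least $\lfloor n/3\rfloor$ indices each. An interval $I$ gives two \emph{blocks}, $\{X_i:i\in I\}$ and $\{X_i':i\in I\}$. Let $\beta(y)$ be the smallest closed ball centred at $y$ that meets all six blocks, and let $R(y)$ be its radius. Set
\[
V_i=\{y\in Q:\ \beta(y)\text{ meets }Z_i\text{ and contains a site }z\text{ with }\one_K(z)\ne\one_K(y)\}.
\]
The expected measure of chains with $m$ links is
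\[
L_m=\sum_{i_1,\dots,i_m=1}^n\int_{Q^{m+1}}\P\bigl(y_{p-1},y_p\in V_{i_p}\text{ for }1\le p\le m\bigr)\,dy_0\cdots dy_m ,
\]
where the indices need not be distinct.

\begin{lemma}\label{lem:dom}
We have $\sigma_n^2\le L_1$ and $\Var(T),\Var(S)\le4L_3$.
\end{lemma}

\begin{proof}
For $j\ne i$, define $A_i^j,B_i^j$ like $A_i,B_i$, with the $j$-th coordinate deleted from every configuration. Put $A_j^j=B_j^j=0$. Each configuration $\eta$ occurring in $A_i,B_i,A_i^j,B_i^j$ contains a whole block, since one of the three intervals avoids both $i$ and $j$. So the points of $\eta$ nearest to $y$ lie in $\beta(y)$, and $\xi(y,\eta)$ is determined by $\eta\cap\beta(y)$.

Write these four differences as integrals, by \eqref{eq:phi}. Their integrands vanish at $y\notin V_i$: either $\beta(y)$ misses $Z_i$, or every $\xi(y,\eta)$ equals $\one_K(y)$. Moreover, deleting the $j$-th coordinate leaves the integrands unchanged at $y\notin V_j$. With $v_i=\Vol(V_i)$ and $v_{ij}=\Vol(V_i\cap V_j)$ we get, for all $i$ and $j$,
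\[
|A_i|,|B_i|,|A_i^j|,|B_i^j|\le v_i,\qquad|A_i-A_i^j|,|B_i-B_i^j|\le2v_{ij}.
\]
In particular $\sigma_n^2=\E T\le\E\sum_iv_i^2=L_1$.

The Efron--Stein inequality \cite[Theorem~3.1]{BLM} states that a square integrable function $T$ of independent variables $Z_1,\dots,Z_n$ satisfies $\Var(T)\le\sum_j\E(T-T^j)^2$, for any functions $T^j$ of $(Z_i)_{i\ne j}$. Take $T^j=\frac12\sum_iA_i^jB_i^j$. Then $|T-T^j|\le2\sum_iv_iv_{ij}$, so
\[
\Var(T)\le4\,\E\sum_{i,j,k}v_iv_{ij}v_{jk}v_k=4L_3 .
\]
The same bounds hold for $S$, with $S^j=\frac12\sum_iA_i^j|B_i^j|$.
\end{proof}

\begin{lemma}\label{lem:chain}
For $1\le m\le3$ we have $L_m\le Cn^{1-m}J(r)$.
\end{lemma}

\begin{proof}
The event in $L_m$ requires a site $z\in\beta(y_0)$ with $\one_K(z)\ne\one_K(y_0)$. Take a union bound over the $2n$ choices $z=X_l$ or $z=X_l'$, and condition on $Z_l,Z_{i_1},\dots,Z_{i_m}$. For $n\ge30$, each block keeps at least $n/6$ points independent of these pairs. By \eqref{eq:void}, the conditional probability of $\{R(y)\ge t\}$ is then at most $6e^{-cnt^d}$.

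The event imposes at most seven inequalities of this kind, namely $R(y_0)\ge d(y_0,z)$ and $R(y)\ge d(y,Z_{i_p})$ for $y\in\{y_{p-1},y_p\}$. Its conditional probability is at most the smallest of the corresponding bounds, and the minimum of at most seven numbers in $[0,1]$ is at most the product of their seventh roots. So, with $\theta(y,\cdot)=\exp(-an\,d(y,\cdot)^d)$ and $a=c/7$,
\[
L_m\le6\,\E\sum_{\text{sites }z}\int_{Q^{m+1}}|\one_K(z)-\one_K(y_0)|\,\theta(y_0,z)
\prod_{p=1}^m\Bigl(\sum_{i_p}\theta(y_{p-1},Z_{i_p})\,\theta(y_p,Z_{i_p})\Bigr)dy .
\]

Now remove the last link, using $\int_{\mathbb R^d}\theta(y,x)\,dy=\kappa_d/(an)$. Integration in $y_m$ gives a factor at most $C/n$. Next, with the earlier indices and locations fixed,
\[
\sum_{i_m}\E\bigl[\theta(y_{m-1},Z_{i_m})\bigm|Z_l,Z_{i_1},\dots,Z_{i_{m-1}}\bigr]\le m+n\cdot\frac Cn\le C,
\]
because an index already used contributes at most $1$ and any other at most $C/n$. All the remaining factors are functions of the conditioning pairs. The link has thus cost a factor $C/n$. Removing the $m$ links in turn leaves
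\[
L_m\le Cn^{1-m}\int_{K\times K^c}\theta(x,z)\,dx\,dz .
\]
By \eqref{eq:doubling}, the last integral is at most
\[
J(r)+\sum_{k\ge0}e^{-a2^{kd}}J(2^{k+1}r)\le CJ(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Proposition~\ref{prop:lower} and Lemmas~\ref{lem:dom} and~\ref{lem:chain} give $\sigma_n^2\asymp J(r)$ and $\Var(T),\Var(S)\le C\sigma_n^2/n^2$. Lemma~\ref{lem:stein} then gives $\dK(W,N)\le C/(n\sigma_n)$. By Proposition~\ref{prop:bias}, centring at $\Vol(K)$ translates $W$ by at most $e^{-cn}/\sigma_n\le C/(n\sigma_n)$. As the density of $N$ is less than $1$, this adds at most the same amount to the Kolmogorov distance.
\end{proof}

\subsection{The Cantor example}

The counter-example of \cite[Section~2.3]{LV} is, up to a null set, a union of gaps of the middle-third Cantor set, one of each length $3^{-k}$, $k\ge2$. It fails Assumption~\ref{ass:perm}. The simulations in \cite{LV} suggest that the variance estimate of Theorem~\ref{th:main} fails for it, but that a central limit theorem persists. Theorem~\ref{th:general} confirms both.

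Indeed, for small $r$ there are $\log_3(1/r)+O(1)$ chosen gaps of length at least $r$, and they are at distance at least $r$ from one another. For their union, each endpoint contributes $r^2/2$ to $J(r)$. The other chosen gaps have total length at most $3r/2$, and change $J(r)$ by at most $3r^2$. Thus $J(r)\asymp r^2\log(1/r)$. Once the set is placed inside $(0,1)$ by a similarity, we obtain for $n\ge2$
\[
\sigma_n^2\asymp\frac{\log n}{n^2},\qquad
\dK\left(\frac{\Vol(K_{\chi_n})-\Vol(K)}{\sigma_n},N\right)\le\frac{C}{\sqrt{\log n}} .
\]

\end{document}
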